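# A short proof of the linear embedding threshold for random complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newman determined when a multiparameter random simplicial complex embeds linearly in $\mathbb R^{2d}$. We give a short proof of his theorem, for all $d$ and all parameters. It quotes only Ramsey's theorem and Janson's inequality. In particular, it needs neither the van Kampen–Flores theorem nor a bound on the number of order types.

## 1. Introduction

Fix $\alpha_1,\alpha_2,\ldots\in[0,\infty]$. Switch on each set $\tau\subseteq[n]$ with $|\tau|\ge2$ independently, with probability $n^{-\alpha_{|\tau|-1}}$. Let $X$ be the complex on $[n]$ in which a set is a face when all its subsets of size at least 2 are on. This is the model $X(n;1,n^{-\alpha_1},n^{-\alpha_2},\ldots)$ of Costa and Farber [3].

A *linear embedding* of $X$ is an injective map that is affine on each face. "With high probability" (whp) means with probability tending to 1 as $n\to\infty$.

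**Theorem (Newman [10, Theorem 1]).** *Fix $d\ge1$ and put*
$$A=\sum_{i=1}^{d}\binom{d+1}{i+1}\alpha_i .$$

1. *If $A>d$, then whp $X$ embeds linearly in $\mathbb R^{2d}$.*
2. *If $A<d$, then whp $X$ does not embed linearly in $\mathbb R^{2d}$.*

In the notation of [10], $A=\overline\alpha\cdot v_{d+1}$, and the two hypotheses read $d+1-A<1$ and $d+1-A>1$.

### The previous proof

To our knowledge, the proof in [10] is the only previous proof of the full theorem.

For part 1, Newman shows that a $d$-complex embeds if its $d$-faces have no 2-core. He then excludes higher-dimensional faces, large cores and small cores by three separate arguments. These use linear optimization over the $\alpha_i$ and several binomial inequalities.

For part 2, he fixes the positions of the vertices and finds many potential crossings using the van Kampen–Flores theorem. He applies Janson's inequality to pairs of faces. He then takes a union bound over order types, using the Goodman–Pollack bound [7], which rests on real algebraic geometry.

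### What is new

The contribution is the proof, which makes three simplifications.

* **One averaging step handles all the parameters.** Lemma 1 reduces every probability estimate to counting vertices and edges of a graph. It replaces the optimizations and binomial inequalities of [10, Lemmas 2, 5, 7 and Claims 6, 8]. One count then excludes large cores, small cores and higher-dimensional faces together.
* **The embedding is built by moving one vertex onto another.** The no-core criterion is Newman's [10, Theorem 3]. Lemma 2 proves it by this single move.
* **Point configurations need not be enumerated.** Every generic configuration contains $2d+2$ sets of linear size whose transversals all give crossing simplices. Lemma 4 proves this from Ramsey's theorem and the sign of a determinant. Janson's inequality is then needed only for single faces, and the union bound is over subsets of $[n]$.

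The statement of Lemma 4 is not new. It follows from the van Kampen–Flores theorem and the same-type lemma of Bárány and Valtr [1]; see also [5]. Our direct proof uses neither. It combines the Ramsey argument of Erdős and Szekeres [4], the alternating Radon partitions of cyclic polytopes [2], and the device of fixing every second point, used in the plane by Pach–Solymosi [11] and Pór–Valtr [12]. Playing such linear-size sets against a sparse random-like hypergraph is an idea from work on geometric overlap [6].

### The two quoted results

**Ramsey's theorem [13].** For all $k\ge r\ge1$ there is an $R\ge k$ such that, in every 2-colouring of the $r$-subsets of an $R$-set, some $k$-set has all its $r$-subsets of the same colour.

**Janson's inequality [9, Theorem 2.14].** Switch on the elements of a finite set independently, and let $B_1,B_2,\ldots$ be finitely many nonempty subsets. Put
$$\mu=\sum_i\Pr(\text{all of }B_i\text{ is on}),\qquad \overline\Delta=\sum_{(i,j):\,B_i\cap B_j\ne\emptyset}\Pr(\text{all of }B_i\cup B_j\text{ is on}),$$
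where the second sum is over ordered pairs and includes $i=j$. If $\mu>0$, the probability that no $B_i$ is entirely on is at most $\exp(-\mu^2/(2\overline\Delta))$.

## 2. Preliminaries

Throughout, $n$ is large. A *placement* is a map $[n]\to\mathbb R^{2d}$. It is *generic* if any $2d+1$ vertices go to affinely independent points. A *crossing* is a pair of disjoint $d$-faces whose convex hulls meet in the placement. For $x\in\mathbb R^{2d}$ write $\hat x=(x,1)\in\mathbb R^{2d+1}$. We use two elementary observations.

**(P)** A placement without crossings can be perturbed to a generic placement without crossings. This is because disjoint compact sets are at positive distance.

**(R)** If $\sum_i\lambda_i\hat x_i=0$ and $\lambda\neq0$, then $\operatorname{conv}\{x_i:\lambda_i>0\}$ meets $\operatorname{conv}\{x_i:\lambda_i<0\}$. To see this, move the negative terms to the other side and divide by the last coordinate.

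When $A$ is finite, put
$$\theta=\frac Ad,\qquad \rho=\frac{A}{\binom{d+1}2}=\frac{2\theta}{d+1}.$$
The *vertices* and *edges* of a family of sets are the elements and the pairs contained in its members. The following lemma compares $X$ with the clique complex of $G(n,n^{-\rho})$.

**Lemma 1.** *Suppose $A<\infty$.*

*(a) If a family $F$ of $(d+1)$-sets has $e$ edges, then $\Pr(F\subseteq X)\le n^{-\rho e}$.*

*(b) For $2\le s\le d+1$, the probability $q_s$ that a given $s$-set is a face is at least $n^{-\rho\binom s2}$.*

*Proof.* Give each set $\tau$ with $2\le|\tau|\le d+1$ the weight $\alpha_{|\tau|-1}$, and let it divide this weight equally among its pairs. The subsets of a $(d+1)$-set $\sigma$ have total weight $A$. By symmetry, each pair in $\sigma$ receives exactly $\rho$ from them.

Any given sets are all faces with probability $n^{-W}$, where $W$ is the total weight of their subsets, each counted once. In (a), each of the $e$ edges receives at least $\rho$ from these subsets, so $W\ge\rho e$. In (b), each of the $\binom s2$ pairs receives at most $\rho$, so $W\le\rho\binom s2$. ∎

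## 3. The sparse side

A *core* is a nonempty family of $d$-faces such that no vertex lies in exactly one of them.

**Lemma 2.** *A complex on $[n]$ with no core embeds linearly in $\mathbb R^{2d}$.*

*Proof.* We first show, by induction on $|F|$, that every family $F$ of $d$-faces has a generic placement with no crossing in $F$. The empty family is trivial. Otherwise some vertex $u$ lies in exactly one $\sigma\in F$. Take such a placement for $F\setminus\{\sigma\}$, and move $u$ onto another vertex of $\sigma$.

The other members of $F$ do not move, and the hull of $\sigma$ becomes the hull of $\sigma\setminus\{u\}$. This misses the hull of every $\tau\in F$ disjoint from $\sigma$, because the $2d+1$ points of $(\sigma\setminus\{u\})\cup\tau$ are affinely independent. Now (P) completes the induction.

So the complex has a generic placement without crossings. It also has dimension at most $d$, since the boundary of a $(d+1)$-face would be a core.

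Suppose two distinct points of the complex have the same image under the affine extension of this placement. The difference of their barycentric coordinate vectors is a dependence $\lambda$ as in (R). Its positive and negative supports are disjoint faces, and by genericity they have at least $2d+2$ vertices in total. So both are $d$-faces, and by (R) they cross, a contradiction. ∎

**Lemma 3.** *If $A>d$, then whp $X$ has no core.*

*Proof.* If $A=\infty$, there are no $d$-faces. Otherwise $1<\theta<\infty$, and we fix an integer $L\ge2$ with $\theta(L-1)>L$.

Suppose $X$ has a core. Grow a subfamily $F$ of it, starting with one face, and let $v$ and $e$ count the vertices and edges of $F$. While $v<L$ and some vertex lies in exactly one member of $F$, add another face of the core through that vertex. The process stops with $v\le L+d$.

A step that adds $t$ vertices has $t\le d$, so it adds at least
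$$t(d+1-t)+\binom t2=\frac{t(2d+1-t)}2\ge\frac{d+1}2\,t$$
edges. Hence the inequality $e\ge\frac{d+1}2(v-1)$, which holds for the first face, holds throughout. At the end there are two possibilities.

* If $v\ge L$, then $\rho e\ge\theta(v-1)>v$.
* Otherwise every vertex of $F$ lies in at least two members of $F$, and so in at least $d+1$ edges. Then $\rho e\ge\rho\frac{d+1}2v=\theta v>v$.

Thus $X$ contains a family of $d$-faces with $v\le L+d$ and $\rho e>v$. There are boundedly many such pairs $(v,e)$, and $O(n^v)$ possible families for each. By Lemma 1(a), the probability that $X$ contains one of them is at most $\sum_{(v,e)}O(n^{v-\rho e})=o(1)$. ∎

Lemmas 2 and 3 prove part 1 of the theorem.

## 4. The dense side

Put $m=2d+2$.

**Lemma 4.** *There is $c=c(d)>0$ with the following property. For large $n$, any $n$ generically placed points in $\mathbb R^{2d}$ contain disjoint sets $V_1,\ldots,V_m$, each of size at least $cn$, such that*
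$$\operatorname{conv}\{x_1,x_3,\ldots,x_{m-1}\}\cap\operatorname{conv}\{x_2,x_4,\ldots,x_m\}\ne\emptyset$$
*for all $x_1\in V_1,\ldots,x_m\in V_m$.*

*Proof.* Order the points arbitrarily. Call a subset *positive* if $\det(\hat y_0,\ldots,\hat y_{2d})>0$ for all $y_0<\cdots<y_{2d}$ in it, and *negative* if all these determinants are negative.

*Choosing the sets.* Let $k=3m$. By Ramsey's theorem there is $R=R(d)$ such that any $R$ of the points contain a positive or negative $k$-set. By double counting, the number of such $k$-sets is at least
$$\binom nR\Big/\binom{n-k}{R-k}=\binom nk\Big/\binom Rk\ge (n/R)^k.$$
After reflecting $\mathbb R^{2d}$ if necessary, at least $cn^k$ of them are positive, where $c=\frac12R^{-k}$. Write each positive $k$-set as
$$x_1<z_1<x_2<z_2<\cdots<x_m<z_m<z_{m+1}<\cdots<z_{2m}.$$
There are at most $n^{2m}$ choices for $Z=\{z_1,\ldots,z_{2m}\}$, so one choice is shared by at least $cn^m$ positive $k$-sets. Fix it, and let $V_i$ be the set of points that occur as $x_i$ in these sets.

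Then $\prod_i|V_i|\ge cn^m$, so each $|V_i|\ge cn$. For every $x\in V_i$, the set $Z\cup\{x\}$ is positive, and the points of $Z$ preceding $x$ are exactly $z_1,\ldots,z_{i-1}$. In particular, the $V_i$ are disjoint.

*Checking the intersection.* Take any $x_1\in V_1,\ldots,x_m\in V_m$. The $2d+2$ vectors $\hat x_i\in\mathbb R^{2d+1}$ satisfy a nontrivial relation $\sum_i\lambda_i\hat x_i=0$. By genericity no $\lambda_i$ is zero, and we may assume $\lambda_1>0$. By (R), it suffices to show that the signs of the $\lambda_i$ alternate.

Suppose not. Then at most $m-2=2d$ indices $j<m$ have $\lambda_j\lambda_{j+1}<0$. Take the points $z_j$ with these indices, and add points from $z_m,\ldots,z_{2m}$ to obtain exactly $2d$ points $h_1<\cdots<h_{2d}$.

The number of these points preceding $x_i$ is the number of sign changes in $\lambda_1,\ldots,\lambda_i$. That many transpositions put $(x_i,h_1,\ldots,h_{2d})$ in increasing order. Since $Z\cup\{x_i\}$ is positive, $\det(\hat x_i,\hat h_1,\ldots,\hat h_{2d})$ therefore has the sign of $\lambda_i$. This gives the contradiction
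$$0=\det\Big(\sum_i\lambda_i\hat x_i,\hat h_1,\ldots,\hat h_{2d}\Big)=\sum_i\lambda_i\det(\hat x_i,\hat h_1,\ldots,\hat h_{2d})>0.\qquad∎$$

**Lemma 5.** *Suppose $A<d$, and fix $c>0$. Then whp, for all disjoint $U_0,\ldots,U_d\subseteq[n]$ of size at least $cn$, some $d$-face of $X$ has one vertex in each $U_i$.*

*Proof.* It suffices to consider sets of size $N=\lceil cn\rceil$. Fix such sets. Apply Janson's inequality to their $N^{d+1}$ transversals $\sigma$, with $B_\sigma=\{\tau\subseteq\sigma:|\tau|\ge2\}$. Then $\mu=N^{d+1}q_{d+1}$.

The sets $B_\sigma$ and $B_{\sigma'}$ meet exactly when $s=|\sigma\cap\sigma'|\ge2$. For each $s$ there are $O(N^{2d+2-s})$ such pairs, and both members of a pair are faces with probability $q_{d+1}^2/q_s$. Hence
$$\frac{\overline\Delta}{\mu^2}=O\Big(\sum_{s=2}^{d+1}\frac1{n^sq_s}\Big).$$
For $2\le s\le d+1$ we have $\rho\binom s2\le\theta(s-1)$. Since $\theta<1$, Lemma 1(b) gives
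$$n^sq_s\ge n^{s-\theta(s-1)}\ge n^{2-\theta}.$$
So the probability that no transversal is a face is at most $\exp(-\Omega(n^{2-\theta}))$. There are at most $2^{(d+1)n}$ choices of $U_0,\ldots,U_d$, and $2-\theta>1$. A union bound finishes the proof. ∎

*Proof of part 2.* Take $c$ from Lemma 4. Whp $X$ has the property in Lemma 5. Suppose that such an $X$ embeds linearly in $\mathbb R^{2d}$. By (P), it has a generic placement without crossings. Let $V_1,\ldots,V_m$ be the sets that Lemma 4 gives for this placement.

By Lemma 5, one $d$-face is a transversal of $V_1,V_3,\ldots,V_{m-1}$, and another is a transversal of $V_2,V_4,\ldots,V_m$. These two faces cross, a contradiction. ∎

This completes the proof of the theorem.

## 5. A remark on the Linial–Meshulam model

Our union bound has $2^{O(n)}$ terms, against $n^{O(n)}$ for order types, so it loses no logarithm. Consider $Y_d(n,p)$, which has a complete $(d-1)$-skeleton and contains each $d$-face independently with probability $p$. The same argument shows that its threshold for linear embeddability in $\mathbb R^{2d}$ has order exactly $n^{-d}$, whereas [10] states only the exponent.

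* If $p\ge Cn^{-d}$ with $C=C(d)$ large, the property in Lemma 5 fails with probability at most $2^{(d+1)n}e^{-p(cn)^{d+1}}=o(1)$. So whp there is no linear embedding.
* The vertex–face incidence graph of a core has minimum degree at least 2, so it contains a cycle. If $p=o(n^{-d})$, the expected number of such cycles is at most $\sum_{\ell\ge2}n^\ell(n^{d-1}p)^\ell=o(1)$. So whp there is a linear embedding, by Lemma 2.

We claim no priority for this by-product. See [8] for related recent work on geometric crossing numbers.

## References

1. I. Bárány and P. Valtr, A positive fraction Erdős–Szekeres theorem, *Discrete Comput. Geom.* 19 (1998), 335–342.
2. M. Breen, Primitive Radon partitions for cyclic polytopes, *Israel J. Math.* 15 (1973), 156–157.
3. A. Costa and M. Farber, Random simplicial complexes, arXiv:1412.5805.
4. P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* 2 (1935), 463–470.
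5. R. Fabila-Monroy, B. Hahn and J. Leaños, Blow-ups of order types of positive density, arXiv:2606.07806.
6. J. Fox, M. Gromov, V. Lafforgue, A. Naor and J. Pach, Overlap properties of geometric expanders, *J. Reine Angew. Math.* 671 (2012), 49–83.
7. J. E. Goodman and R. Pollack, Upper bounds for configurations and polytopes in $\mathbb R^d$, *Discrete Comput. Geom.* 1 (1986), 219–227.
8. A. Hubard, C. S. Ndiaye and O. Solé-Pi, Crossing numbers of simplicial complexes, arXiv:2610.21017.
9. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
10. A. Newman, Linear embeddings of random complexes, arXiv:2212.09576.
11. J. Pach and J. Solymosi, Canonical theorems for convex sets, *Discrete Comput. Geom.* 19 (1998), 427–435.
12. A. Pór and P. Valtr, The partitioned version of the Erdős–Szekeres theorem, *Discrete Comput. Geom.* 28 (2002), 625–637.
13. F. P. Ramsey, On a problem of formal logic, *Proc. London Math. Soc.* (2) 30 (1930), 264–286.
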